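\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=31mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[The Aharoni--Berger conjecture in bounded rank]{Exchange cycles and the Aharoni--Berger conjecture in bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_1$ and $M_2$ be matroids on a finite set $E$, and suppose that in each of them $E$ is a union of $k$ independent sets. Aharoni and Berger conjectured that $E$ is then a union of $k+1$ common independent sets. This paper proves the conjecture for arbitrary matroids of rank at most $r$ whenever $k\geq 2^{8r+18}r^{12}$. In particular, only finitely many cases of the conjecture are left in each rank. If the two matroids are representable over a common field, or if one of them is a partition matroid, then $k\geq 2^{18}r^{20}$ suffices. We first establish the bound $k+1$ when a common base has many parallel copies, by splitting cycles of exchanges. We then use a random sequence of common bases to build sets that can play the role of those copies.
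\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
The \emph{chromatic number} $\chi(M)$ of a loopless matroid $M$ on a finite set $E$ is the least number of independent sets into which $E$ can be partitioned. It is computed by a formula of Edmonds \cite{Ed65}. For two matroids $M_1$ and $M_2$ on $E$, let $\chi(M_1\cap M_2)$ be the least number of common independent sets into which $E$ can be partitioned. This number is at least
\[
k:=\max\{\chi(M_1),\chi(M_2)\}.
\]
K\H{o}nig's edge colouring theorem says that equality holds for partition matroids, and Davies and McDiarmid \cite{DM} extended this to strongly base orderable matroids. Equality fails in general, and B\'erczi and Schwarcz \cite{BS} showed that it cannot be decided with polynomially many independence queries. The following analogue of Vizing's theorem is nevertheless expected to hold. See \cite{ABZ} and \cite[Conjecture 6.2]{BSY}.

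\begin{conj}[Aharoni--Berger]\label{conj}
Any two loopless matroids on the same finite set satisfy
\[
\chi(M_1\cap M_2)\leq\max\{\chi(M_1),\chi(M_2)\}+1.
\]
\end{conj}

Aharoni and Berger \cite{AB} proved the upper bound $2k$, which Berger and Guo \cite{BG} refined to $\chi(M_1)+\chi(M_2)$. The conjecture is true for $k=2$ by Aharoni, Berger and Ziv \cite{ABZ}, and relaxations of strong base orderability are studied in \cite{BS2}. For large $k$, the closest earlier results that we know are asymptotic. Montgomery and Sauermann \cite{MS} obtained the bound $(1+o(1))k$ in the setting of Rota's basis conjecture. Arndt, Moseley, Pruhs, Swamy and Zlatin \cite{AMPSZ} obtained $(1+\varepsilon)k$ for two arbitrary matroids when $k$ is large in terms of $\varepsilon$ and $\log|E|$.

Our aim is to prove the exact bound $k+1$ for arbitrary matroids, once $k$ is large in terms of the rank. For White's conjecture on toric ideals of matroids, the corresponding range was treated by Laso\'n \cite{Las}.

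\subsection{Exchange cycles}
Fix a common base $B$. An element $c\in E$ can replace some $v_1\in B$ in $M_1$ and some $v_2\in B$ in $M_2$, and so it can be drawn as an arc from $v_1$ to $v_2$. Given a directed cycle of such arcs, one may remove its vertices from $B$ and insert its arcs. The result need not be a common base, but it is one if the replacements along the cycle are unique in both matroids.

The ambiguity is measured by certain subsets of $B$, which we call \emph{blocks}. If a set of arcs is decomposed into as many cycles as possible, then the blocks of each matroid are arranged as a forest (Lemma \ref{forest}). A block can be broken by using one of its vertices once more, and two prescribed vertices can be avoided in doing so (Lemma \ref{split}). This freedom lets the two matroids break their blocks in turn without ever choosing the same vertex. That is why a single additional colour is enough.

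\subsection{Proxies}
Every cycle above consumes one copy of $B$, whereas a matroid need not have parallel elements at all. We therefore introduce a \emph{proxy} for an element $e$. It is a set which can supply a substitute for $e$ in any common independent set, in such a way that its remaining elements split into common bases. Following the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, we set aside many proxies for the elements of $B$, remove common bases until little of $E$ is left, and absorb the remainder by exchange cycles.

\subsection{Main results}
Our main theorem is the following.

\begin{thm}[Section \ref{sec:main}]\label{main}
Let $M_1$ and $M_2$ be loopless matroids on $E$ with $\chi(M_1),\chi(M_2)\leq k$. Let $r$ be a positive integer with $|E|\leq kr$, for example the rank of either matroid. Assume one of the following.
\begin{itemize}
\item[(1)] $k\geq 2^{8r+18}r^{12}$.
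\item[(2)] $M_1$ and $M_2$ are representable over a common field, and $k\geq 2^{18}r^{20}$.
\item[(3)] $M_2$ is a partition matroid with at most $r$ parts, and $k\geq 2^{18}r^{20}$.
\end{itemize}
Then $\chi(M_1\cap M_2)\leq k+1$.
\end{thm}

The value $k+1$ is attained in rank three for every $k\geq2$ (Remark \ref{sharp}).

\begin{cor}\label{finite}
The following hold.
\begin{itemize}
\item[(1)] For each $r$, Conjecture \ref{conj} holds for all but finitely many isomorphism classes of pairs in which one of the matroids has rank at most $r$.
\item[(2)] For all sufficiently large $n$, it holds for all pairs on $n$ elements with $\max_i\chi(M_i)\geq 10n/\log_2n$.
\end{itemize}
\end{cor}

The first half of the proof gives the next statement, in which $k$ is arbitrary.

\begin{thm}[\ref{local}]
Let $Z\subseteq E$ be a union of $k$ disjoint bases in each of two matroids of rank $r$, and let $B$ be a common base. If $t\geq kr$, then the multiset consisting of $Z$ and $t$ copies of $B$ can be partitioned into $k+t+1$ common independent sets.
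\end{thm}

We do not prove Conjecture \ref{conj} below the thresholds of Theorem \ref{main}. In particular, the range $k=r$, which contains the instances arising from Rota's basis conjecture, is not covered.

\subsection{Notation}
All matroids are finite and loopless. The rank function and the closure operator of $M_i$ are written as $\rk_i$ and $\cl_i$. In a \emph{partition matroid}, a set is independent if it meets each part at most once. For $X\subseteq E$, the vector $\one_X\in\mathbb{Z}^E$ is its indicator, and $X+e$ and $X-e$ stand for $X\cup\{e\}$ and $X\setminus\{e\}$. Digraphs may have loops and parallel arcs. Paths and cycles are directed and do not repeat vertices, and a loop counts as a cycle. Appendix \ref{app} collects the remaining notation.

\section{Balanced pairs of matroids}

\subsection{Exchanges of bases}
This section states the classical results on matroids that we need. Proofs can also be found in \cite[Chapters 39--42]{Sch}.

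\begin{thm}\label{classical}
Let $M$ be a matroid on $E$, and let $B$ be a base. For $c\in E$, put $L(c):=\{v\in B\mid (B-v)+c \text{ is a base}\}$, so that $L(c)=\{c\}$ if $c\in B$.
\begin{itemize}
\item[(1)] \textup{(Edmonds \cite{Ed65})} We have $\chi(M)\leq k$ if and only if $|X|\leq k\rk(X)$ for all $X\subseteq E$.
\item[(2)] \textup{(Brualdi \cite{Bru})} For every base $B'$, there is a bijection $\tau\colon B'\to B$ with $\tau(c)\in L(c)$ for all $c$.
\item[(3)] \textup{(Krogdahl \cite{Kro})} Let $A\subseteq E$ and $V\subseteq B$. If there is exactly one bijection $\tau\colon A\to V$ with $\tau(c)\in L(c)$ for all $c$, then $(B\setminus V)\cup A$ is a base.
\end{itemize}
\end{thm}

\begin{thm}[Edmonds \cite{Ed70}]\label{polytope}
For two matroids of rank $r$ on $E$, the convex hull of the indicators of the common bases consists of those $x\in\mathbb{R}_{\geq0}^E$ which satisfy $\sum_{e\in E}x_e=r$ and $\sum_{e\in X}x_e\leq\rk_i(X)$ for all $X\subseteq E$ and $i=1,2$.
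\end{thm}

\subsection{Reduced pairs}
We next introduce the pairs to which the main theorem will be reduced.

\begin{dfn}
Let $M_1$ and $M_2$ be matroids of rank $r$ on $E$.
\begin{itemize}
\item[(1)] A set $Z\subseteq E$ is \emph{balanced of weight $j$} if it is a union of $j$ disjoint bases in each of the two matroids. The pair $(M_1,M_2)$ is \emph{balanced of type $(r,k)$} if $E$ is balanced of weight $k$.
\item[(2)] For such a pair, the \emph{slack} of $X\subseteq E$ in $M_i$ is $\sigma_i(X):=k\rk_i(X)-|X|\geq0$. We call $X$ \emph{tight} for a base $B$ of $M_i$ if $|B\cap X|=\rk_i(X)$.
\item[(3)] A balanced pair is \emph{reduced} if, for $i=1,2$, every $X$ with $\sigma_i(X)=0$ is tight for all bases of $M_i$.
\end{itemize}
\end{dfn}

\begin{lem}\label{reduce}
For every balanced pair $(M_1,M_2)$, there is a reduced pair $(M_1',M_2')$ of the same type on the same set such that each base of $M_i'$ is a base of $M_i$. Moreover, $M_i'$ is representable over every field over which $M_i$ is, and $M_i'=M_i$ if $M_i$ is a partition matroid.
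\end{lem}

\begin{proof}
Suppose that $\sigma_i(X)=0$ and that $X$ is not tight for some base of $M_i$. Replace $M_i$ by $(M_i|X)\oplus(M_i/X)$, whose bases are the bases of $M_i$ for which $X$ is tight. These include all members of any partition of $E$ into $k$ bases, so the pair stays balanced. The number of bases drops, and hence the process stops at a reduced pair. Minors and direct sums preserve representability. If $M_i$ is a partition matroid, then it has $r$ parts of size $k$. A set of slack zero is then a union of parts, so $M_i$ is never modified.
\end{proof}

The next lemma is the usual description of a distribution of maximum entropy; see for example \cite{SV}.

\begin{lem}\label{gibbs}
Let $(M_1,M_2)$ be reduced of type $(r,k)$. There are positive weights $(w_e)_{e\in E}$ such that the probability distribution $\mu$ on common bases given by
\[
\mu(B)\propto\prod_{e\in B}w_e
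\]
satisfies $\Pr(e\in B)=1/k$ for all $e\in E$.
\end{lem}

\begin{proof}
The point $x:=\one_E/k$ lies in the polytope of Theorem \ref{polytope}. Let $B$ be a common base. Since the pair is reduced, each defining inequality which is an equality at $x$ is also an equality at $\one_B$. Thus $x+\varepsilon(x-\one_B)$ lies in the polytope for small $\varepsilon>0$, and some distribution with mean $x$ gives $B$ positive probability. By averaging over $B$, we obtain a distribution with mean $x$ and full support.

Let $\mu$ maximize the entropy among the distributions with mean $x$. It has full support, because $-p\log p$ has infinite slope at $p=0$. By Lagrange multipliers, $\log\mu(B)$ is an affine function of $\one_B$.
\end{proof}

\section{Exchange cycles}

Throughout this section, $M_1$ and $M_2$ are matroids of rank $r$ on $E$, the set $B$ is a common base, and $Z\subseteq E$ is balanced of weight $k$. The sets $B$ and $Z$ may intersect. For $c\in Z$, let $L_i(c)\subseteq B$ be the set attached to $M_i$ in Theorem \ref{classical}.

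\subsection{Cycle systems and blocks}

\begin{dfn}\label{system}
A \emph{cycle system} $\cC$ is a finite digraph on the vertex set $B$, together with a partition of its arcs into cycles, of the following form.
\begin{itemize}
\item[(1)] The arcs are the elements of $Z$ and possibly some further arcs, called \emph{dummies}.
\item[(2)] The tail $\tau_1(c)$ and the head $\tau_2(c)$ of an arc $c\in Z$ satisfy $\tau_i(c)\in L_i(c)$.
\end{itemize}
For a dummy $c$, we put $L_i(c):=\{\tau_i(c)\}$. The \emph{load} of $v\in B$ is the number of cycles of $\cC$ passing through $v$.
\end{dfn}

\begin{dfn}\label{block}
Let $C$ be a cycle of $\cC$ with vertex set $V(C)$. For $i=1,2$, let $D_i(C)$ be the digraph on $V(C)$ which has an edge $\tau_i(c)\to v$ for every $c\in C$ and every $v\in L_i(c)\cap V(C)$ with $v\neq\tau_i(c)$. A cycle of $D_i(C)$ is called an \emph{alternating cycle}. A strongly connected component of $D_i(C)$ with at least two vertices is called an \emph{$i$-block} of $C$. The system is \emph{simple} if no $D_i(C)$ has an alternating cycle of length two.
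\end{dfn}

Blocks belonging to different cycles or to different indices $i$ are regarded as different, even when they agree as sets. In a simple system, every block has at least three vertices. If $c\in C$ is a dummy, then no edge of $D_i(C)$ leaves $\tau_i(c)$, so this vertex lies in no $i$-block of $C$. Reversing all arcs interchanges the roles of the two matroids.

Given a path $v_0\to\cdots\to v_l$ in $D_1(C)$, we \emph{shift along it} as follows: for each $j<l$, the arc of $C$ with tail $v_j$ receives the new tail $v_{j+1}$. This preserves condition (2) of Definition \ref{system}. It lowers the out-degree of $v_0$ by one, raises that of $v_l$ by one, and changes no other degree.

\begin{lem}\label{independent}
If a cycle $C$ of $\cC$ has no blocks, then $B\setminus V(C)$ and $C\cap Z$ are disjoint, and their union is a common independent set.
\end{lem}

\begin{proof}
Put $A:=C\cap Z$. An element of $A\cap B$ is its own tail, so it lies in $V(C)$. The map $\tau_i\colon A\to\tau_i(A)$ is a bijection, and a second bijection compatible with $L_i$ would give a cycle in $D_i(C)$. Hence $(B\setminus\tau_i(A))\cup A$ is a base of $M_i$ by Theorem \ref{classical}\,(3). This base contains $(B\setminus V(C))\cup A$.
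\end{proof}

\begin{lem}\label{forest}
There is a simple cycle system in which every load equals $k$, together with a root $\rho(K)\in K$ for every block $K$, such that the following holds for $i=1,2$. The sets
\[
K^\circ:=K-\rho(K),
\]
where $K$ runs over all $i$-blocks of the system, are pairwise disjoint.
\end{lem}

\begin{proof}
Applying Theorem \ref{classical}\,(2) to a partition of $Z$ into bases of $M_i$ gives a map $\tau_i\colon Z\to B$ with $\tau_i(c)\in L_i(c)$, all of whose fibres have size $k$. In the resulting digraph all in-degrees and out-degrees equal $k$, so it decomposes into cycles. Among all cycle systems without dummies in which every load is $k$, choose one with the largest number of cycles. Here $\tau_1$ and $\tau_2$ are allowed to vary. By symmetry, it suffices to treat $i=1$.

An alternating cycle of length two in $D_1(C)$ would allow us to swap the tails of two arcs of $C$. This would split $C$ into two cycles. Hence the system is simple.

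Consider the bipartite graph which joins each $1$-block to its vertices. We claim that it is a forest. Otherwise, for some $q\geq2$, there are distinct blocks $K_1,\dots,K_q$ and distinct vertices $v_1,\dots,v_q=v_0$ with $v_{j-1},v_j\in K_j$. For each $j$, shift along a path from $v_{j-1}$ to $v_j$ inside $K_j$. These shifts affect disjoint sets of arcs, and together they preserve all degrees.

After the shifts, the arcs of an original cycle $C$ still have their tails in $V(C)$, and each vertex of $V(C)$ is the head of exactly one of them. Following arcs backwards, we find a cycle $C'\subseteq C$. Now let $C$ be the cycle to which $K_1$ belongs. No other $1$-block of $C$ contains $v_0$, so $v_0$ is no longer the tail of an arc of $C$. Thus $C'\neq C$. The arcs outside all the cycles $C'$ therefore form a nonempty digraph in which in-degree equals out-degree at every vertex. Decomposing it gives at least one more cycle, contrary to maximality.

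Root each tree of the forest at a vertex of $B$, and let $\rho(K)$ be the parent of $K$. Then $K^\circ$ is the set of children of $K$, which proves the assertion.
\end{proof}

\subsection{Splitting a block}
This section constructs the operation that removes blocks. We begin with an elementary remark on digraphs.

\begin{rem}\label{flow}
Consider a digraph in which every in-degree is one, a vertex $u$ has out-degree two, a vertex $z$ has out-degree zero, and all other out-degrees are one. By flow decomposition, its arcs can be partitioned into a path from $u$ to $z$ and some cycles. The arc entering $u$ is not on the path, so there is at least one cycle. The vertex $u$ lies on the path and on exactly one of the cycles. Every other vertex lies on exactly one member of the partition.
\end{rem}

\begin{lem}\label{split}
Let $C$ be a cycle of a simple system, let $K$ be an $i$-block of $C$, and let $T\subseteq K$ consist of two vertices. Then there is a vertex $u\in K\setminus T$ such that $C$ can be replaced by several new cycles, giving a simple system with the following properties.
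\begin{itemize}
\item[(1)] The load of $u$ increases by one, and the other loads do not change.
\item[(2)] For $j=1,2$, the $j$-blocks of the new cycles are pairwise disjoint, and each is contained in a $j$-block of $C$.
\item[(3)] No $i$-block of a new cycle contains $u$, and none contains both vertices of $T$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $i=1$. Since $K$ is strongly connected and $|K|\geq3$, some edge of $D_1(C)$ goes from $T$ to $K\setminus T$. Write $T=\{y,z\}$, where this edge starts at $z$. Let $A\subseteq Z$ be the set of arcs of $C$ whose tails lie in $K$.

By a \emph{configuration} we mean the following data.
\begin{itemize}
\item[(a)] A surjection $\tau\colon A\to K-z$ with $\tau(c)\in L_1(c)$ for all $c$, such that the unique vertex $u$ with two preimages differs from $y$.
\item[(b)] A partition of the arcs of $C$ into a path $P$ from $u$ to $z$ and some cycles, where the tails of the arcs in $A$ are now given by $\tau$.
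\end{itemize}
Shifting along the edge found above gives a map as in (a), and Remark \ref{flow} then gives (b). Choose a configuration with the largest number of cycles and, subject to this, with $P$ as long as possible. Close $P$ to a cycle $\overline{P}$ by a new dummy from $z$ to $u$. The new cycles are $\overline{P}$ and the cycles of the configuration. By Remark \ref{flow}, they satisfy (1), and $u$ is the only vertex lying on two of them.

The heads of the old arcs have not changed, and the new dummy contributes no edges. Hence $D_2(C')$ is a subgraph of $D_2(C)$ for each new cycle $C'$. Moreover, $u$ lies in no $2$-block of $\overline{P}$. This proves (2) and simplicity for $j=2$.

The old and the new tail of any arc of $C$ lie in the same strongly connected component of $D_1(C)$. So, for each edge $v\to v'$ of $D_1(C')$, the vertex $v'$ can be reached from $v$ in $D_1(C)$. It follows that every $1$-block of $C'$ is contained in a $1$-block of $C$. An alternating cycle of $D_1(C')$ outside $K$ is one of $D_1(C)$, so it does not have length two. An alternating cycle of length two inside $K$ would allow us to swap the tails of two arcs of $A$ on the same member of the configuration. Such a swap splits a cycle into two cycles, and it splits $P$ into a cycle and a path from $u$ to $z$. Both cases contradict maximality. Thus the new system is simple.

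The vertex $z$ is the tail of the new dummy, so it lies in no $1$-block of a new cycle. To finish the proof of (2) and (3), it remains to show the same for $u$. Suppose that $u$ lies on an alternating cycle of $D_1(C')$. This alternating cycle lies in $K-z$ and has length at least three, so it contains a vertex $u'\notin\{u,y,z\}$. Shift along its segment from $u$ to $u'$. We obtain a new map as in (a), with $u'$ in place of $u$.

First, assume that $C'\neq\overline{P}$. By Remark \ref{flow}, the arcs of $C'$ now split into a path $Q$ from $u'$ to $u$ and at least one cycle. Since $C'$ and $P$ share only the vertex $u$, following $Q$ and then $P$ gives a path from $u'$ to $z$. The resulting configuration has at least as many cycles as before and a longer path, which is a contradiction.

Second, assume that $C'=\overline{P}$. The arcs of $P$ now form a digraph on $V(\overline{P})-u$ to which Remark \ref{flow} applies. They split into a path from $u'$ to $z$ and at least one cycle. The resulting configuration has more cycles than before, which is again a contradiction.
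\end{proof}

\subsection{Colouring with copies of a common base}
We now apply Lemma \ref{split} repeatedly. Whenever a step for one matroid takes a non-root vertex from a block of the other matroid, that block is split next.

\begin{prop}\label{noblocks}
There is a cycle system without blocks in which every load is at most $k+1$.
\end{prop}

\begin{proof}
We maintain a simple system, a root for each block, and a set $U\subseteq B$, subject to the following conditions.
\begin{itemize}
\item[(i)] The load is $k+1$ on $U$ and $k$ on $B\setminus U$.
\item[(ii)] For each $i$, the sets $K^\circ$ of the $i$-blocks are pairwise disjoint.
\item[(iii)] There is at most one pair $(K,v)$ such that $K$ is a block, of either index, and $v\in K^\circ\cap U$.
\end{itemize}
Lemma \ref{forest} provides such data with $U=\emptyset$.

Suppose that a block exists. Let $(K,v)$ be the pair in (iii) if there is one. Otherwise choose any block $K$ and any $v\in K^\circ$. Say that $K$ is an $i$-block. Apply Lemma \ref{split} with $T=\{\rho(K),v\}$. The vertex $u$ lies in $K^\circ-v$, and so $u\notin U$ by (iii). Condition (i) holds for the new system and $U+u$.

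Let $K'$ be a block of a new cycle, and let $K_0\supseteq K'$ be the old block of the same index given by Lemma \ref{split}\,(2). If $K_0\neq K$, take $\rho(K_0)$ as the root of $K'$ when it lies in $K'$, and take any root otherwise. Then $(K')^\circ\subseteq K_0^\circ$. If $K_0=K$, take the vertex of $K'\cap T$ as the root when there is one, and take any root otherwise. Then
\[
(K')^\circ\subseteq K^\circ\setminus\{u,v\}
\]
by Lemma \ref{split}\,(3). The blocks of all other cycles keep their roots.

These inclusions and Lemma \ref{split}\,(2) show that (ii) is preserved. They also show that no vertex of $U$ is now a non-root vertex of a block, and that $u$ is not a non-root vertex of an $i$-block. By (ii), $u$ is a non-root vertex of at most one block of the other index. Hence (iii) holds for $U+u$.

The set $U$ grows at each step. After at most $r$ steps, no block is left.
\end{proof}

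\begin{thm}\label{local}
For every integer $t\geq kr$, there are common independent sets $I_1,\dots,I_{k+t+1}$ with
\[
\one_{I_1}+\cdots+\one_{I_{k+t+1}}=\one_Z+t\one_B.
\]
\end{thm}

\begin{proof}
Take the system of Proposition \ref{noblocks}. At most $|Z|=kr\leq t$ of its cycles contain an element of $Z$. For each of them, take the common independent set of Lemma \ref{independent}, and add copies of $B$ until there are $k+t+1$ sets. The sum of their indicators is $\one_Z+x$, where $x$ is supported on $B$. Since all loads are at most $k+1$, we have $x_v\geq t$ for every $v\in B$. Deleting the surplus occurrences gives the result.
\end{proof}

\section{Random common bases and proxies}

\subsection{Height and domination}
Let $M_1$ and $M_2$ have rank $r$. For a common independent set $I$, put
\[
N(I):=E\setminus(\cl_1(I)\cup\cl_2(I)).
\]
This is the set of elements $e\notin I$ for which $I+e$ is a common independent set.

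\begin{dfn}\label{heightdef}
A sequence $e_1,\dots,e_l$ in $E$ is \emph{triangular} if there are common independent sets $I_1,\dots,I_l$ such that $e_j\in N(I_j)$ for all $j$, and $e_i\notin N(I_j)$ for all $i<j$. The \emph{height} of the pair is the largest length of a triangular sequence. A set $S\subseteq E$ \emph{dominates} $e\in E$ if $S$ meets every set $N(I)$ that contains $e$.
\end{dfn}

Part (2) below uses the tensor method of Lov\'asz \cite{Lov}.

\begin{lem}\label{height}
The following hold.
\begin{itemize}
\item[(1)] The height is at most $4^r$.
\item[(2)] If both matroids are representable over a field $\mathbb{F}$, it is at most $r^2$.
\item[(3)] If $M_2$ is a partition matroid, it is at most $r^2$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a triangular sequence $e_1,\dots,e_l$.

(1) Give each pair $i<j$ a colour $a\in\{1,2\}$ with $e_i\in\cl_a(I_j)$. If all pairs in a subsequence have colour $a$, then none of its terms is spanned in $M_a$ by the earlier ones. So it has at most $r$ terms. The Ramsey bound of Erd\H{o}s and Szekeres \cite{ES} gives $l<\binom{2r}{r}\leq4^r$.

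(2) Represent $M_1$ and $M_2$ by vectors $u_e,v_e\in\mathbb{F}^r$. Choose a linear form $\varphi_j$ which vanishes on $u_e$ for $e\in I_j$ but not on $u_{e_j}$, and choose $\psi_j$ in the same way for $M_2$. Then $\varphi_j\otimes\psi_j$ vanishes on $u_{e_i}\otimes v_{e_i}$ for $i<j$, but not for $i=j$. These $l$ tensors are thus linearly independent in $\mathbb{F}^r\otimes\mathbb{F}^r$.

(3) If $i<j$ and $e_i,e_j$ lie in the same part, then $e_i\notin\cl_2(I_j)$, so the pair has colour $1$. Each of the $r$ parts therefore contains at most $r$ terms.
\end{proof}

The following counting argument is a version, for stationary sequences, of the sampling lemma in \cite{GW}.

\begin{lem}\label{sampling}
Let $\Omega$ be a finite set with a relation ``$S$ controls $\omega$'' between subsets and elements, which is preserved when $S$ is enlarged. Assume that in every finite sequence in $\Omega$, at most $d$ terms are not controlled by the set of later terms. Then every stationary random sequence $\xi_0,\dots,\xi_m$ in $\Omega$ satisfies
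\[
\Pr\bigl(\{\xi_1,\dots,\xi_m\}\text{ does not control }\xi_0\bigr)\leq\frac{d}{m+1}.
\]
\end{lem}

\begin{proof}
Let $p_j$ be the probability that $\{\xi_1,\dots,\xi_j\}$ does not control $\xi_0$. Then $p_0\geq\cdots\geq p_m$. By stationarity, $p_0+\cdots+p_m$ is the expected number of terms of $\xi_0,\dots,\xi_m$ that are not controlled by the later ones. Hence $(m+1)p_m\leq d$.
\end{proof}

\begin{rem}\label{domrem}
In any sequence in $E$, the terms not dominated by the set of later terms form a triangular sequence when read backwards. Thus Lemma \ref{sampling} applies to domination, with $d$ equal to the height.
\end{rem}

\subsection{Removing light bases}
Let $(M_1,M_2)$ be balanced of type $(r,k)$, and let $s$ be a positive integer. We call a common base $B$ \emph{$s$-light} if, for $i=1,2$, every flat $F$ of $M_i$ with $\sigma_i(F)\leq s$ is tight for $B$.

\begin{lem}\label{remove}
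If $B_1,\dots,B_j$ are disjoint $s$-light common bases and $jr\leq s$, then the complement $E'$ of their union is balanced of weight $k-j$.
\end{lem}

\begin{proof}
A flat $F$ of $M_i$ satisfies
\[
|F\cap E'|=(k-j)\rk_i(F)-\sigma_i(F)+\sum_{a=1}^j\bigl(\rk_i(F)-|B_a\cap F|\bigr).
\]
The last sum vanishes if $\sigma_i(F)\leq s$, and it is at most $jr<\sigma_i(F)$ otherwise. Hence $|F\cap E'|\leq(k-j)\rk_i(F)$. Taking $F=\cl_i(X)$ for $X\subseteq E'$, Theorem \ref{classical}\,(1) partitions $E'$ into $k-j$ independent sets. They are bases because $|E'|=(k-j)r$.
\end{proof}

\begin{lem}\label{light}
Assume that the pair is reduced, and let $B$ have the distribution $\mu$ of Lemma \ref{gibbs}. Then $B$ fails to be $s$-light with probability at most $8r^2s/k$.
\end{lem}

\begin{proof}
Fix $i$. Say that a set $S$ of bases of $M_i$ controls a base $B$ if every flat which is tight for all members of $S$ is tight for $B$. We first check the assumption of Lemma \ref{sampling} with $d=r^2$.

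Let $B'$ be the last term of a sequence of bases. For a set $S$ of bases containing $B'$, put
\[
\cL(S):=\{Y\subseteq B'\mid \cl_i(Y)\text{ is tight for all members of }S\}.
\]
For $Y,Y'\subseteq B'$, submodularity gives $\cl_i(Y)\cap\cl_i(Y')=\cl_i(Y\cap Y')$. So, if $Y,Y'\in\cL(S)$ and $B\in S$, then
\[
|B\cap\cl_i(Y\cup Y')|+|B\cap\cl_i(Y\cap Y')|\geq|Y|+|Y'|=|Y\cup Y'|+|Y\cap Y'|.
\]
Thus $\cL(S)$ is closed under unions and intersections. It also contains $\emptyset$ and $B'$. Such a family is determined by the set of ordered pairs $(e,f)$ of distinct elements of $B'$ for which every member containing $e$ contains $f$. Hence it can shrink at most $r(r-1)$ times as $S$ grows. A flat $F$ that is tight for $B'$ equals $\cl_i(F\cap B')$, so $\cL(S)$ shrinks whenever we add a base not controlled by $S$. Reading the sequence backwards, we find at most $r(r-1)+1\leq r^2$ uncontrolled terms.

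Put $m:=\lfloor k/(2s)\rfloor$, and let $B,B_1,\dots,B_m$ be independent with distribution $\mu$. For a flat $F$, the nonnegative integer $\rk_i(F)-|B_a\cap F|$ has mean $\sigma_i(F)/k$. So, if $\sigma_i(F)\leq s$, then $F$ is tight for all of $B_1,\dots,B_m$ with probability at least $1-ms/k\geq1/2$. Let $p$ be the probability that some such flat is not tight for $B$. Conditioning on $B$ and applying Lemma \ref{sampling}, we get
\[
\frac p2\leq\frac{r^2}{m+1}\leq\frac{2r^2s}{k}.
\]
Adding the bounds for $i=1,2$ completes the proof.
\end{proof}

\begin{prop}\label{peel}
Every balanced set in a pair of matroids of rank $r$ is a disjoint union of common bases and one balanced set of weight at most $8r^3$.
\end{prop}

\begin{proof}
Suppose that the weight $j$ exceeds $8r^3$. Restrict both matroids to the given set, and pass to a reduced pair by Lemma \ref{reduce}. By Lemma \ref{light}, this pair has an $r$-light common base. By Lemma \ref{remove}, its complement is balanced of weight $j-1$ for the reduced pair, and hence for the original pair. The result follows by induction.
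\end{proof}

\subsection{Construction of proxies}

\begin{dfn}\label{proxydef}
A \emph{proxy} for $e\in E$ is a set $W\subseteq E$ with a subset $S$ such that $S$ dominates $e$, and such that $W-f$ is a disjoint union of common bases for every $f\in S$.
\end{dfn}

\begin{prop}\label{proxy}
Let $(M_1,M_2)$ be reduced of type $(r,k)$ and of height at most $h$, where $h$ is a positive integer. Let $t$ be a positive integer with $k\geq2^{15}tr^8h^4$. Then there are a common base $B$ and $tr$ pairwise disjoint proxies, $t$ for each element of $B$, such that the complement of their union is balanced.
\end{prop}

\begin{proof}
Let $w$ and $\mu$ be as in Lemma \ref{gibbs}, and write $w(X):=\sum_{e\in X}w_e$. Put
\[
m:=4rh,\qquad n:=r(1+mr),\qquad q:=32tn^2.
\]
Note that $4r^3h\leq n\leq5r^3h$.

\smallskip
\emph{Step 1: a stationary sequence.}
Choose $B$ according to $\mu$, and order it uniformly at random as $(b_1,\dots,b_r)$. Extend this sequence by the following rule. If $J$ is the set of the last $r-1$ terms, the next term is $e\in N(J)$ with probability $w_e/w(N(J))$.

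The law of $(b_1,\dots,b_r)$ is symmetric, and the rule is precisely the conditional law of one coordinate given the others. Hence the sequence is stationary. In particular, any $r$ consecutive terms form a common base with distribution $\mu$, and each term is uniformly distributed on the $kr$ elements of $E$.

\smallskip
\emph{Step 2: gadgets.}
A \emph{gadget} over $(b_1,\dots,b_r)$ is generated as follows. Apply the rule $r$ times to obtain $x_1,\dots,x_r$. Then, for each $j=1,\dots,r$, continue the sequence $b_1,\dots,b_r,x_1,\dots,x_j$ with fresh randomness by $mr$ terms $y_{j,1},\dots,y_{j,mr}$. Put $y_{j,0}:=x_j$ and
\[
W_j:=\{y_{j,0},y_{j,1},\dots,y_{j,mr}\},\qquad S_j:=\{y_{j,0},y_{j,r},\dots,y_{j,mr}\}.
\]
The $n$ terms $y_{j,l}$ of the gadget are grouped into $n/r$ \emph{standard bases}, namely
\[
\{x_1,\dots,x_r\}\qquad\text{and}\qquad\{y_{j,lr+1},\dots,y_{j,(l+1)r}\}\quad(1\leq j\leq r,\ 0\leq l<m).
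\]
Each of them has distribution $\mu$.

Generate $2t$ gadgets over the same $(b_1,\dots,b_r)$, one after another and with fresh randomness. Call a gadget \emph{good} if it satisfies the following conditions.
\begin{itemize}
\item[(a)] $S_j$ dominates $b_j$ for every $j$.
\item[(b)] Its standard bases are $tn$-light.
\item[(c)] None of its terms equals a previously generated term of this or of an earlier gadget.
\end{itemize}
Deleting an element of $S_j$ from the sequence $y_{j,0},\dots,y_{j,mr}$ leaves two runs whose lengths are divisible by $r$. So, in a good gadget, $W_j$ is a proxy for $b_j$. Any $t$ good gadgets give $tr$ disjoint proxies, whose union consists of $tn/r$ disjoint $tn$-light common bases. Its complement is balanced by Lemma \ref{remove}. It is therefore enough to prove that each gadget is good with probability at least $1/2$.

\smallskip
\emph{Step 3: repetitions.}
Call $e\in E$ \emph{heavy} if there is a common independent set $J_e$ with $e\in N(J_e)$ and $w_e>w(N(J_e))/q$. Then $N(J_e)$ contains fewer than $q$ elements of weight at least $w_e$.

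Starting from the set of all heavy elements, repeatedly select a remaining element $e$ of least weight, and discard all remaining elements of $N(J_e)$. Each round discards $e$, and it discards fewer than $q$ elements in all. The selected elements, read backwards, form a triangular sequence. Hence there are at most $qh$ heavy elements.

A given term is therefore heavy with probability at most $qh/(kr)$. Conditionally on everything generated before it, it equals any specified non-heavy element with probability at most $1/q$. Since fewer than $2tn$ terms precede it, a given gadget violates (c) with probability at most
\begin{equation}\label{collision}
n\left(\frac{qh}{kr}+\frac{2tn}{q}\right)=\frac{32tn^3h}{kr}+\frac1{16}.
\end{equation}

\smallskip
\emph{Step 4: the other conditions.}
The sequence $b_j,y_{j,0},y_{j,r},\dots,y_{j,mr}$ consists of every $r$-th term of a stationary sequence, so it is stationary. By Lemma \ref{sampling} and Remark \ref{domrem}, condition (a) fails with probability at most $rh/(m+2)\leq1/4$. By Lemma \ref{light}, condition (b) fails with probability at most
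\[
\frac nr\cdot\frac{8r^2tn}{k}\leq\frac{2tn^3h}{kr}.
\]
Together with \eqref{collision}, this bounds the probability that a gadget is not good by
\[
\frac5{16}+\frac{34tn^3h}{kr}\leq\frac5{16}+\frac{4250\,tr^8h^4}{k}\leq\frac5{16}+\frac{4250}{2^{15}}<\frac12.\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Absorption}
We now combine the two preceding sections.

\begin{thm}\label{absorb}
Let $(M_1,M_2)$ be reduced of type $(r,k)$ and of height at most $h$, where $h$ is a positive integer. If $k\geq2^{18}r^{12}h^4$, then $\chi(M_1\cap M_2)\leq k+1$.
\end{thm}

\begin{proof}
Apply Proposition \ref{proxy} with $t:=8r^4$. Let $B$ be the resulting common base, and let $A$ be the union of the proxies. Write $|A|=ar$, so that $E\setminus A$ is balanced of weight $k-a$. By Proposition \ref{peel}, the set $E\setminus A$ is a disjoint union of a balanced set $Z$ of weight $k_0\leq8r^3$ and of $k-a-k_0$ common bases. Since $t\geq k_0r$, Theorem \ref{local} gives $k_0+t+1$ common independent sets whose indicators add up to $\one_Z+t\one_B$.

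For each $b\in B$, mark $t$ occurrences of $b$ in these sets, and assign them bijectively to the $t$ proxies for $b$. The unmarked occurrences cover each element of $Z$ exactly once. We replace the marked occurrences one at a time. Suppose that a marked occurrence of $b$ currently lies in the common independent set $I$, and let $S\subseteq W$ be its proxy. Since $b\in N(I-b)$ and $S$ dominates $b$, there is an element $f\in S\cap N(I-b)$. Replace $I$ by $(I-b)+f$, which is again a common independent set.

At the end, the $k_0+t+1$ sets form a partition of the union of $Z$ and of one element from each proxy. By Definition \ref{proxydef}, the other $(a-t)r$ elements of $A$ split into $a-t$ common bases. Altogether, $E$ is partitioned into
\[
(k-a-k_0)+(k_0+t+1)+(a-t)=k+1
\]
common independent sets.
\end{proof}

\subsection{Arbitrary pairs}

\begin{proof}[Proof of Theorem \ref{main}]
Add $kr-|E|$ new elements to both matroids as coloops. Each enlarged matroid has $kr$ elements and chromatic number at most $k$, so its rank is at least $r$. Truncate it to rank $r$. Every subset $X$ satisfies $|X|\leq k\min\{\rk_i(X),r\}$, so the resulting pair is balanced of type $(r,k)$ by Theorem \ref{classical}\,(1).

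In case (2), the truncations are representable over any infinite extension of the given field, by a generic projection. In case (3), we enlarge $M_2$ differently. We add empty parts until there are exactly $r$ parts, and distribute the new elements so that every part has size $k$. The pair is again balanced.

Now pass to a reduced pair by Lemma \ref{reduce}. A common independent set of this pair meets $E$ in a common independent set of the original pair. By Lemma \ref{height}, the reduced pair has height at most $4^r$ in case (1), and at most $r^2$ in cases (2) and (3). Theorem \ref{absorb} applies in all three cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Put $k:=\max_i\chi(M_i)$.

(1) We have $|E|\leq kr$. By Theorem \ref{main}\,(1), a counterexample has fewer than $2^{8r+18}r^{13}$ elements.

(2) Put $r:=\lceil n/k\rceil\leq1+(\log_2n)/10$. Then $2^{8r+18}r^{12}\leq2^{26}n^{4/5}r^{12}$. For large $n$, this is at most $10n/\log_2n\leq k$.
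\end{proof}

\begin{rem}\label{sharp}
The additional colour is needed however large $k$ is, as a variant of the well-known example on $K_4$ shows. Let $k\geq2$. In the complete graph on $\{0,1,2,3\}$, replace each edge at $0$ by $k-1$ parallel edges, and let $M_1$ be the graphic matroid. Let $M_2$ be the partition matroid whose three parts come from the three perfect matchings of $K_4$.

The graph is a union of two spanning paths and $k-2$ stars, and each part has $k$ elements. Thus $\chi(M_1)=\chi(M_2)=k$. Every common base is a star, so it contains an even number of the three edges $12$, $13$ and $23$. Hence the $3k$ edges cannot be partitioned into $k$ common bases, and $\chi(M_1\cap M_2)\geq k+1$.
\end{rem}

\appendix

\section{List of notation}\label{app}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
$\sigma_i(X)$ & the slack $k\rk_i(X)-|X|$ & Section 2.2\\
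$w$, $\mu$ & the weights and the distribution on common bases & Lemma \ref{gibbs}\\
$L_i(c)$ & the elements of $B$ that $c$ can replace in $M_i$ & Section 3\\
$\tau_1(c)$, $\tau_2(c)$ & the tail and the head of an arc & Definition \ref{system}\\
$D_i(C)$ & the digraph of alternative exchanges within $C$ & Definition \ref{block}\\
$\rho(K)$, $K^\circ$ & the root and the non-root vertices of a block & Lemma \ref{forest}\\
$N(I)$ & the elements that extend $I$ in both matroids & Section 4.1\\
$h$ & an upper bound for the height & Definition \ref{heightdef}
\end{tabular}
\end{center}

\end{document}
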